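\documentclass[12pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\dt}{\partial_t}
\newcommand{\iO}{\int_\Omega}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\nm}[1]{\lVert #1\rVert}
\newcommand{\step}[1]{\par\medskip\noindent{\bf #1.}\quad}

\title{\bf Well-posedness by successive approximations\\
for a nonstandard viscous Cahn--Hilliard system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a phase field system for an order parameter and a chemical potential, for which Colli, Gilardi, Podio-Guidugli and Sprekels constructed global strong solutions. We give a short proof of their theorem, under the same assumptions, by solving the two equations alternately. A sublinear recursion bounds the iterates, and a duality argument shows that they converge on the whole time interval. The same argument gives uniqueness without any boundedness assumption on the chemical potential. We also obtain a brief proof that bounded data produce bounded solutions.
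\end{abstract}

\section{Problem setting}

In the Cahn--Hilliard description of phase segregation, an order parameter $\rho\in[0,1]$ and a chemical potential $\mu$ are linked by
\[
 \dt\rho-\Delta\mu=0,\qquad \mu=-\Delta\rho+f'(\rho),
\]
with $f$ a double-well potential. Fried and Gurtin \cite{FG,Gurtin} read the second relation as a balance of microforces. Podio-Guidugli \cite{Podio} kept this reading and replaced the first relation by a balance of microenergy, which takes the form $2\rho\,\dt\mu+\mu\,\dt\rho-\Delta\mu=0$. Adding two terms with coefficients $\eps,\delta>0$, Colli, Gilardi, Podio-Guidugli and Sprekels \cite{CGPS} arrived at the problem
\begin{align}
 (\eps+2\rho)\,\dt\mu+\mu\,\dt\rho-\Delta\mu&=0 &&\text{in }Q:=\Omega\times(0,T),\label{eq:mu}\\
 \delta\,\dt\rho-\Delta\rho+f'(\rho)&=\mu &&\text{in }Q,\label{eq:rho}\\
 \partial_\nu\mu=\partial_\nu\rho&=0 &&\text{on }\partial\Omega\times(0,T),\label{eq:bc}\\
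 \mu(0)=\mu_0,\quad\rho(0)&=\rho_0 &&\text{in }\Omega,\label{eq:ic}
\end{align}
where $f'$ blows up at $0$ and $1$. Each equation is classical once the other unknown is given. The difficulty is that estimating $\dt\mu$ requires a strong bound on $\dt\rho$, and conversely.

The main theorem of \cite{CGPS} is the global existence of a strong solution. Its proof introduces a time delay in \eqref{eq:rho}, solves the delayed problem step by step through a regularization of $f$, derives six uniform estimates, and concludes by compactness and monotonicity. The delay is also used for the more general systems in \cite{CGPS13,CGS17}. A time discretization is analyzed in \cite{CGKPS}, for bounded $\mu_0$ and for $\rho_0$ away from $0$ and $1$. The work closest to ours is \cite{CGS16}, where Tikhonov's fixed point theorem is applied to the map $\mu\mapsto\rho\mapsto\mu$ for a nonlocal variant. That variant has no term $\Delta\rho$, and the necessary integrability of $\dt\rho$ comes from an ordinary differential equation.

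We show that, for \eqref{eq:mu}--\eqref{eq:ic}, plain iteration of this map converges. Two observations are responsible.
\begin{itemize}
\item All the required regularity of $\rho$ is controlled by $\dt\mu$ in the \emph{dual} of $H^1(\Omega)$. In turn, this weak norm of $\dt\mu$ grows only like the \emph{square root} of the norm of $\rho$. Hence \emph{the iterates are bounded}.
\item The linear operator acting on $\mu$ in \eqref{eq:mu} \emph{becomes its own adjoint when time is reversed}. Thus one linear lemma both constructs $\mu$ and estimates differences of $\mu$'s, and the latter estimate involves no derivative of the difference of the $\rho$'s. Hence \emph{the iterates converge}.
\end{itemize}
The coupled problem then needs no approximation parameter, no compact embedding and no continuation in time. The results we quote are textbook facts, used only for the uncoupled equations.

Several ingredients are borrowed. The energy estimates and the sign argument for $\mu$ come from \cite{CGPS}, as does the device of testing \eqref{eq:mu} by a function divided by $\eps+2\rho$. Estimating a difference through an adjoint problem is Holmgren's method. It was applied in \cite{CGS13} to a linear equation related to \eqref{eq:mu}, in order to identify very weak solutions. The exponential weight in the convergence proof is Bielecki's, and our boundedness proof adapts an argument of Nash \cite{Nash}.

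\section{Main results}

Let $\Omega\subset\mathbb R^3$ be a bounded, connected, smooth open set, and let $T,\eps,\delta>0$. We write $Q_t:=\Omega\times(0,t)$ and
\[
 H:=L^2(\Omega),\qquad V:=H^1(\Omega),\qquad W:=\{u\in H^2(\Omega):\ \partial_\nu u=0\text{ on }\partial\Omega\},
\]
with $V\subset H\subset V^*$ as usual. The hypotheses are those of \cite{CGPS}:
\begin{align}
 &f=f_1+f_2,\quad f_1\in C^1(0,1)\text{ convex},\quad f_2\in C^2(0,1),\quad \Lambda:=\sup|f_2''|<\infty,\label{hp:f}\\
 &f_1'(r)\to-\infty\ \text{ as }r\searrow0,\qquad f_1'(r)\to+\infty\ \text{ as }r\nearrow1,\label{hp:sing}\\
 &\mu_0\in V,\quad\mu_0\ge0,\qquad\rho_0\in W,\quad0<\rho_0<1,\quad f'(\rho_0)\in H.\label{hp:data}
\end{align}
Set
\begin{align*}
 \cM&:=H^1(0,T;H)\cap L^2(0,T;W),\\
 \cR&:=W^{1,\infty}(0,T;H)\cap H^1(0,T;V)\cap L^\infty(0,T;W).
\end{align*}
Since $\cM\subset C^0([0,T];V)$, we may and do include the norm of the latter space in that of $\cM$. A \emph{solution} is a pair $(\mu,\rho)$ with
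\begin{align}
 &\mu\in\cM,\qquad\mu\ge0\ \text{ a.e. in }Q,\label{reg:mu}\\
 &\rho\in\cR,\qquad0<\rho<1\ \text{ a.e. in }Q,\qquad f'(\rho)\in L^\infty(0,T;H),\label{reg:rho}
\end{align}
that satisfies \eqref{eq:mu}, \eqref{eq:rho} and \eqref{eq:ic} almost everywhere. Condition \eqref{eq:bc} is encoded in $W$. The main result is \cite[Theorem~2.1]{CGPS}.

\begin{theorem}\label{th:ex}
Under \eqref{hp:f}--\eqref{hp:data}, problem \eqref{eq:mu}--\eqref{eq:ic} has a solution.
\end{theorem}

Uniqueness is proved in \cite[Theorem~2.2]{CGPS} among solutions with $\mu$ bounded and $\rho$ away from $0$ and $1$, and in \cite{CGPS13} for $\mu_0\in W$. Our existence proof removes these restrictions at no extra cost.

\begin{theorem}\label{th:un}
Under \eqref{hp:f}--\eqref{hp:data}, the solution is unique.
\end{theorem}

To complete the well-posedness theory we also reprove \cite[Theorem~2.3]{CGPS}, which is not needed for the two theorems above. We do not revisit the long-time analysis of \cite{CGPS}.

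\begin{theorem}\label{th:bd}
If, in addition, $\mu_0\in L^\infty(\Omega)$, $\inf\rho_0>0$ and $\sup\rho_0<1$, then $\mu\in L^\infty(Q)$, $\inf\rho>0$ and $\sup\rho<1$.
\end{theorem}

Section~\ref{sec:ex} contains the proof of Theorem~\ref{th:ex}, and Section~\ref{sec:un} the other two proofs. Besides $H^2$ regularity for the Neumann Laplacian and the solvability of the heat equation in $\cM$, we use the following standard facts.
\begin{itemize}
\item[(a)] Let $B$ be maximal monotone in $H$ and $\Phi$ proper, convex and lower semicontinuous, with $B$ and $\partial\Phi$ single-valued. If $\Phi((I+\lambda B)^{-1}u)\le\Phi(u)$ for all $u\in H$ and $\lambda>0$, then $\partial\Phi+B$ is maximal monotone, and $\nm{Bu}_H\le\nm{\partial\Phi(u)+Bu}_H$ on its domain \cite[Prop.~2.17]{Brezis}.
\item[(b)] Let $A$ be single-valued with $A+\Lambda I$ maximal monotone in $H$, and let $u_0\in D(A)$ and $v\in H^1(0,T;H)$. Then some $u\in W^{1,\infty}(0,T;H)$ with $u(0)=u_0$ has a right derivative $\dt^+u(t)$ and satisfies $\delta\,\dt^+u(t)+Au(t)=v(t)$ at every $t\in[0,T)$ (K\=omura--Kato; see \cite[Sect.~4.1]{Barbu}).
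\item[(c)] Let $P_\theta$, $0\le\theta\le1$, be bounded linear operators between two Banach spaces, affine in $\theta$, with $\nm u\le C\nm{P_\theta u}$ for all $u$ and $\theta$. If $P_0$ is onto, so is $P_1$ (method of continuity, \cite[Theorem~5.2]{GT}).
\end{itemize}
We denote the norm of $L^p(\Omega)$ by $\nm\cdot_p$ and put
\[
 [u]_t^2:=\sup_{0\le s\le t}\nm{u(s)}_H^2+\int_0^t\nm{u(s)}_V^2\,ds .
\]
The H\"older and Sobolev inequalities give
\begin{equation}\label{sob}
 \nm u_6\le c\nm u_V,\qquad\nm u_3^2\le c\nm u_H\nm u_V .
\end{equation}
Here and below, $c$ is a generic constant determined by $\Omega,T,\eps,\delta,f,\mu_0,\rho_0$, and $c_R$ may also depend on a bound $R$. Neither depends on $t\in(0,T]$ or on the iteration index.

\section{Existence}\label{sec:ex}

We first look at the two equations separately, starting with
\begin{equation}\label{AC}
 \delta\,\dt\rho-\Delta\rho+f'(\rho)=v\quad\text{a.e. in }Q.
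\end{equation}

\begin{lemma}\label{lem:rho}
For each $v\in H^1(0,T;H)$ with $v(0)=\mu_0$, exactly one $\rho$ satisfies \eqref{reg:rho}, \eqref{AC} and $\rho(0)=\rho_0$. It obeys
\begin{align}
 \nm{\dt\rho}_{L^2(Q)}+\nm{\nabla\rho}_{L^\infty(0,T;H)}&\le c\bigl(1+\nm v_{L^2(Q)}\bigr),\label{rho:low}\\
 \nm\rho_\cR+\nm{f'(\rho)}_{L^\infty(0,T;H)}&\le c\bigl(1+\nm v_{L^\infty(0,T;H)}+\nm{\dt v}_{L^2(0,T;V^*)}\bigr).\label{rho:high}
\end{align}
If $\rho_1,\rho_2$ correspond to $v_1,v_2$, then
\begin{equation}\label{rho:lip}
 [\rho_1-\rho_2]_t\le c\nm{v_1-v_2}_{L^2(Q_t)}\qquad\text{for }0<t\le T.
\end{equation}
\end{lemma}

\begin{proof}
Let $Au:=-\Delta u+f'(u)$ on $D(A):=\{u\in W:\ 0<u<1\text{ a.e.},\ f'(u)\in H\}$. The function $r\mapsto f'(r)+\Lambda r$ is continuous and nondecreasing from $(0,1)$ onto $\mathbb R$, so it defines a maximal monotone operator $B$ in $H$. The resolvents of $B$ act by composition with $1$-Lipschitz functions, and therefore do not increase the Dirichlet integral $\Phi$. By (a) and elliptic regularity, $A+\Lambda I$ is maximal monotone and
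\begin{equation}\label{ell}
 \nm u_W+\nm{f'(u)}_H\le c\bigl(1+\nm{Au}_H\bigr)\qquad\text{for }u\in D(A).
\end{equation}
So (b) provides $\rho\in W^{1,\infty}(0,T;H)\cap L^\infty(0,T;W)$ solving \eqref{AC} with $\rho(0)=\rho_0$.

Take two such solutions, with arbitrary sources and initial values, and test the difference of their equations by $\rho_1-\rho_2$. As $B$ is monotone, Gronwall's lemma gives
\begin{equation}\label{stab}
 [\rho_1-\rho_2]_t\le c\bigl(\nm{\rho_1(0)-\rho_2(0)}_H+\nm{v_1-v_2}_{L^2(0,t;V^*)}\bigr).
\end{equation}
This proves uniqueness and \eqref{rho:lip}. Now apply \eqref{stab} to $\rho(\cdot+h)$ and $\rho$ on $(0,T-h)$, divide by $h$, and let $h\searrow0$. Since $\delta\,\dt^+\rho(0)=\mu_0-A\rho_0$, we obtain
\[
 \nm{\dt\rho}_{L^\infty(0,T;H)}+\nm{\dt\rho}_{L^2(0,T;V)}\le c\bigl(1+\nm{\dt v}_{L^2(0,T;V^*)}\bigr).
\]
Together with \eqref{ell} and $A\rho=v-\delta\,\dt\rho$, this yields \eqref{reg:rho} and \eqref{rho:high}.

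Finally, we test \eqref{AC} by $\dt\rho$. The chain rule for convex functionals \cite[Lemme~3.3]{Brezis} gives
\[
 \delta\int_{Q_t}|\dt\rho|^2+\iO\Bigl(\tfrac12|\nabla\rho(t)|^2+f(\rho(t))\Bigr)
 =\iO\Bigl(\tfrac12|\nabla\rho_0|^2+f(\rho_0)\Bigr)+\int_{Q_t}v\,\dt\rho .
\]
By convexity of $f_1$, the function $f$ is bounded below and $f(\rho_0)\le c\,(1+|f'(\rho_0)|)$. Hence \eqref{rho:low} follows from Young's inequality.
\end{proof}

For the other equation we consider coefficients $\rho$ such that
\begin{equation}\label{coef}
 \rho\in H^1(0,T;V),\qquad0\le\rho\le1,\qquad\nm{\dt\rho}_{L^2(0,T;V)}\le R,
\end{equation}
and we set $L_\rho u:=(\eps+2\rho)\,\dt u+u\,\dt\rho-\Delta u$.

\begin{lemma}\label{lem:mu}
Assume \eqref{coef}. For all $g\in L^2(Q)$ and $u_0\in V$, exactly one $u\in\cM$ satisfies $L_\rho u=g$ and $u(0)=u_0$, and
\begin{equation}\label{mu:high}
 \nm u_\cM\le c_R\bigl(\nm g_{L^2(Q)}+\nm{u_0}_V\bigr).
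\end{equation}
If $g=0$, then $[u]_T\le c\nm{u_0}_H$ with $c$ independent of $R$, and $u_0\ge0$ implies $u\ge0$. All this holds, with the same constants, on any interval $(0,t)$ with $t\le T$.
\end{lemma}

\begin{proof}
Take any $u\in\cM$ and put $g:=L_\rho u$ and $u_0:=u(0)$. Since $\nm{u\,\dt\rho}_H\le c\nm{\dt\rho}_V\nm u_V$, we have $g\in L^2(Q)$, and testing $L_\rho u+u=g+u$ by $\dt u$ gives
\[
 \eps\nm{\dt u}_H^2+\frac d{dt}\nm u_V^2\le c\nm g_H^2+c\bigl(1+\nm{\dt\rho}_V^2\bigr)\nm u_V^2 .
\]
Gronwall's lemma bounds $u$ in $H^1(0,T;H)\cap C^0([0,T];V)$. The equation then bounds $\Delta u$ in $L^2(Q)$, which proves \eqref{mu:high} and uniqueness. For $0\le\theta\le1$, the coefficient $\theta\rho$ also satisfies \eqref{coef}. Thus (c) applies to the operators $P_\theta u:=(L_{\theta\rho}u,u(0))$ from $\cM$ to $L^2(Q)\times V$. As $L_0=\eps\dt-\Delta$ is the heat operator, existence follows.

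If $g=0$, testing by $2u$ yields
\begin{equation}\label{energy}
 \frac d{dt}\iO(\eps+2\rho)u^2+2\iO|\nabla u|^2=0 ,
\end{equation}
whence the bound on $[u]_T$. Testing by $-2u^-$ yields the same identity for the negative part $u^-$, which therefore vanishes if $u_0\ge0$.
\end{proof}

Now let $L_\rho^*\varphi:=-(\eps+2\rho)\,\dt\varphi-\varphi\,\dt\rho-\Delta\varphi$. The product rule shows that, for $u$ and $\varphi$ of class $\cM$ on $(0,t)$,
\begin{equation}\label{green}
 \int_{Q_t}\bigl(\varphi\,L_\rho u-u\,L_\rho^*\varphi\bigr)=\iO(\eps+2\rho)\,u\varphi\,\Big|_0^t .
\end{equation}
The substitution $s\mapsto t-s$ turns $L_\rho^*$ into $L_{\rho(t-\cdot)}$ and preserves \eqref{coef} on $(0,t)$. So Lemma~\ref{lem:mu} also solves $L_\rho^*\varphi=g$ with $\varphi(t)$ prescribed.

\begin{lemma}\label{lem:dual}
Let $\rho_1,\rho_2$ satisfy \eqref{coef} and $\rho_1(0)=\rho_2(0)$. Let $\mu_i\in\cM$ solve $L_{\rho_i}\mu_i=0$ with $\mu_i(0)=\mu_0$. Then
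\begin{equation}\label{mu:lip}
 \nm{\mu_1-\mu_2}_{L^2(Q_t)}\le c_R\nm{\rho_1-\rho_2}_{L^2(0,t;L^3(\Omega))}\qquad\text{for }0<t\le T.
\end{equation}
\end{lemma}

\begin{proof}
The differences $\mu:=\mu_1-\mu_2$ and $\rho:=\rho_1-\rho_2$ vanish at time $0$, and
\[
 L_{\rho_1}\mu=(L_{\rho_2}-L_{\rho_1})\mu_2=-2\rho\,\dt\mu_2-\mu_2\,\dt\rho .
\]
Let $\varphi$ solve $L_{\rho_1}^*\varphi=\mu$ in $Q_t$ with $\varphi(t)=0$. By \eqref{green} and an integration by parts in time,
\[
 \int_{Q_t}\mu^2=-\int_{Q_t}\bigl(2\rho\,\dt\mu_2+\mu_2\,\dt\rho\bigr)\varphi
 =\int_{Q_t}\rho\,\bigl(\mu_2\,\dt\varphi-\varphi\,\dt\mu_2\bigr).
\]
H\"older's inequality with exponents $3,6,2$ in space bounds the last integral by
\[
 c\,\nm\rho_{L^2(0,t;L^3(\Omega))}\Bigl(\nm{\mu_2}_{L^\infty(0,t;V)}\nm{\dt\varphi}_{L^2(Q_t)}+\nm\varphi_{L^\infty(0,t;V)}\nm{\dt\mu_2}_{L^2(Q_t)}\Bigr).
\]
By \eqref{mu:high}, applied to both $\mu_2$ and $\varphi$, the parenthesis is at most $c_R\nm\mu_{L^2(Q_t)}$.
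\end{proof}

We can now prove Theorem~\ref{th:ex}. Regard $\mu_0$ as a function constant in time. For $n\ge1$, define first $\rho_n$ by Lemma~\ref{lem:rho} and then $\mu_n\ge0$ by Lemma~\ref{lem:mu}, so that
\begin{equation}\label{iter}
 \delta\,\dt\rho_n-\Delta\rho_n+f'(\rho_n)=\mu_{n-1},\qquad L_{\rho_n}\mu_n=0,\qquad\rho_n(0)=\rho_0,\quad\mu_n(0)=\mu_0 .
\end{equation}

\step{First a priori estimate}
Lemma~\ref{lem:mu} bounds $[\mu_n]_T$ regardless of $\rho_n$. Inserting this bound in \eqref{rho:low}, we get
\begin{equation}\label{first}
 [\mu_n]_T+\nm{\dt\rho_n}_{L^2(Q)}+\nm{\nabla\rho_n}_{L^\infty(0,T;H)}\le c .
\end{equation}

\step{Second a priori estimate}
Let $Z_n:=\nm{\rho_n}_\cR+\nm{f'(\rho_n)}_{L^\infty(0,T;H)}$, which is finite for each $n$. For $z\in V$, test $L_{\rho_n}\mu_n=0$ by $z/(\eps+2\rho_n)\in V$. At almost every time,
\[
 \iO z\,\dt\mu_n=-\iO\nabla\mu_n\cdot\Bigl(\frac{\nabla z}{\eps+2\rho_n}-\frac{2z\nabla\rho_n}{(\eps+2\rho_n)^2}\Bigr)-\iO\frac{z\,\mu_n\,\dt\rho_n}{\eps+2\rho_n}\,.
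\]
Since $\nm z_6\le c\nm z_V$, it follows that
\[
 \nm{\dt\mu_n}_{V^*}^2\le c\nm{\mu_n}_V^2\bigl(1+\nm{\nabla\rho_n}_3^2\bigr)+c\nm{\mu_n}_3^2\nm{\dt\rho_n}_H^2 .
\]
By \eqref{sob} and \eqref{first},
\[
 \nm{\nabla\rho_n}_3^2\le c\nm{\nabla\rho_n}_H\nm{\rho_n}_W\le cZ_n,\qquad
 \nm{\mu_n}_3^2\nm{\dt\rho_n}_H^2\le cZ_n\nm{\mu_n}_V\nm{\dt\rho_n}_H .
\]
Integrating in time and using \eqref{first} again, we find $\nm{\dt\mu_n}_{L^2(0,T;V^*)}^2\le c\,(1+Z_n)$. Now \eqref{rho:high} gives
\[
 Z_{n+1}\le c\,(1+Z_n)^{1/2}\le\tfrac12Z_n+c .
\]
Hence $(Z_n)$ is bounded, and all the $\rho_n$ satisfy \eqref{coef} with one and the same $R$. In view of \eqref{mu:high},
\begin{equation}\label{second}
 \nm{\mu_n}_\cM+\nm{\rho_n}_\cR+\nm{f'(\rho_n)}_{L^\infty(0,T;H)}\le c .
\end{equation}

\step{Convergence}
Put $E_n(t):=[\rho_{n+1}-\rho_n]_t^2$ for $n\ge1$. We use in turn \eqref{rho:lip}, \eqref{mu:lip}, and \eqref{sob} with the Cauchy--Schwarz inequality:
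\begin{equation}\label{contr}
\begin{aligned}
 E_{n+1}(t)&\le c\nm{\mu_{n+1}-\mu_n}_{L^2(Q_t)}^2\le c\int_0^t\nm{\rho_{n+1}-\rho_n}_3^2\,ds\\
 &\le C\Bigl(E_n(t)\int_0^tE_n(s)\,ds\Bigr)^{1/2},
\end{aligned}
\end{equation}
with $C>0$ independent of $n$ and $t$. Let $\lambda:=4C^2$. If $E_n(t)\le Ke^{\lambda t}$ on $[0,T]$, then \eqref{contr} gives $E_{n+1}(t)\le\frac12Ke^{\lambda t}$ on $[0,T]$. Thus $E_n(T)\le c\,2^{-n}$, and by \eqref{contr} the same decay holds for $\nm{\mu_{n+1}-\mu_n}_{L^2(Q)}^2$. The increments being summable, $(\mu_n,\rho_n)$ converges to some pair $(\mu,\rho)$, in $L^2(Q)^2$ and almost everywhere.

\step{Conclusion}
By \eqref{second}, the convergence also holds weakly in $\cM$ and weakly star in $\cR$, respectively. This gives \eqref{reg:mu}, $\rho\in\cR$ and \eqref{eq:ic}. Fatou's lemma shows that $\liminf_n|f'(\rho_n)|<\infty$ a.e., so \eqref{hp:sing} forces $0<\rho<1$ a.e. Then $f'(\rho_n)\to f'(\rho)$ a.e. and, by \eqref{second}, weakly star in $L^\infty(0,T;H)$. Each of the products $\rho_n\,\dt\mu_n$ and $\mu_n\,\dt\rho_n$ has one factor converging strongly and one converging weakly in $L^2(Q)$. We may therefore pass to the limit in \eqref{iter}, and $(\mu,\rho)$ is a solution.\qed

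\section{Uniqueness and boundedness}\label{sec:un}

\step{Proof of Theorem~\ref{th:un}}
Let $(\mu_i,\rho_i)$, $i=1,2$, be solutions. Then \eqref{rho:lip} applies with $v_i=\mu_i$, and \eqref{mu:lip} applies for some $R$. Exactly as in \eqref{contr}, the function $E(t):=[\rho_1-\rho_2]_t^2$ satisfies
\[
 E(t)\le c_R\Bigl(E(t)\int_0^tE(s)\,ds\Bigr)^{1/2},\qquad\text{whence}\qquad E(t)\le c_R\int_0^tE(s)\,ds .
\]
Gronwall's lemma gives $\rho_1=\rho_2$, and then \eqref{mu:lip} gives $\mu_1=\mu_2$.\qed

\medskip
The bound on $\mu$ is the dual form of an $L^1$ estimate, which replaces the level-set iteration of \cite{CGPS}.

\begin{lemma}\label{lem:L1}
Assume \eqref{coef} and $\nm{\dt\rho}_{L^\infty(0,T;H)}\le R$. If $w\in\cM$ is nonnegative and $L_\rho w=0$, then $\nm{w(t)}_1\le c_R\nm{w(0)}_1$ for all $t$. The same holds on shorter intervals, with the same constant.
\end{lemma}

\begin{proof}
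Let $m(t):=\max_{s\le t}\nm{w(s)}_1$. Multiply \eqref{energy}, written for $w$ at time $s$, by $s^2$ and integrate. Since $\nm w_H\le c\nm w_1^{2/5}\nm w_V^{3/5}$, we obtain
\begin{align*}
 \eps t^2\nm{w(t)}_H^2+2\int_0^ts^2\nm w_V^2\,ds
 &\le c\int_0^ts\nm w_H^2\,ds
 \le c\int_0^t\bigl(s^2\nm w_V^2\bigr)^{3/5}\bigl(s^{-1/2}m(s)^2\bigr)^{2/5}ds\\
 &\le\int_0^ts^2\nm w_V^2\,ds+c\,t^{1/2}m(t)^2 .
\end{align*}
Thus $\nm{w(t)}_H\le c\,t^{-3/4}m(t)$. On the other hand, integrating the equation over $\Omega$ gives $\frac d{dt}\iO(\eps+2\rho)w=\iO w\,\dt\rho\le R\nm w_H$. Therefore
\[
 m(t)\le c\,m(0)+cR\int_0^ts^{-3/4}m(s)\,ds ,
\]
and Gronwall's lemma applies because $s^{-3/4}$ is integrable.
\end{proof}

\step{Proof of Theorem~\ref{th:bd}}
Put $R:=\nm\rho_\cR$. Fix $t\in(0,T]$ and a nonnegative $z\in V$, and let $\varphi$ solve $L_\rho^*\varphi=0$ in $Q_t$ with $\varphi(t)=z$. After reversing time, Lemmas~\ref{lem:mu} and~\ref{lem:L1} give $\varphi\ge0$ and $\nm{\varphi(0)}_1\le c_R\nm z_1$. By \eqref{green},
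\[
 \eps\iO\mu(t)z\le\iO(\eps+2\rho(t))\,\mu(t)z=\iO(\eps+2\rho_0)\,\mu_0\,\varphi(0)\le c_R\nm{\mu_0}_\infty\iO z .
\]
As $z\ge0$ is arbitrary, $0\le\mu\le c_R\nm{\mu_0}_\infty$ a.e. in $Q$.

The bounds on $\rho$ follow by comparison with constants, as in \cite{CGPS}. The function $g:=\mu-f_2'(\rho)$ is bounded. By \eqref{hp:sing} we can choose $r_*,r^*\in(0,1)$ with $r_*\le\rho_0\le r^*$ and $f_1'(r_*)\le g\le f_1'(r^*)$. Testing \eqref{eq:rho} by $(\rho-r^*)^+$ gives
\[
 \frac\delta2\nm{(\rho(t)-r^*)^+}_H^2\le\int_{Q_t}\bigl(g-f_1'(\rho)\bigr)(\rho-r^*)^+\le0 .
\]
So $\rho\le r^*$. The test function $-(\rho-r_*)^-$ gives $\rho\ge r_*$ in the same way.\qed

\end{document}
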